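\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\bv}[1]{{\mathbf #1}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cU}{{\cal U}}
\newcommand{\Div}{\nabla^{*}}

\begin{document}

\title{Exact mechanical form of the Harada-Sasa equality
and its sharp Brownian limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Harada-Sasa equality expresses energy dissipation through the
violation of the fluctuation-dissipation relation. Its derivation from
the mechanics of a colloid in a liquid [H. Teramoto and S. Sasa,
cond-mat/0509465] rests on heuristic estimates and on two separations of
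time scales. We prove an equality of this type that is exact for
anharmonic environments, at any mass and any driving strength. The
friction constant is replaced by a fluctuating kernel whose equilibrium
mean is the Green-Kubo kernel. For a colloid of mass $M$ in a finite
interacting liquid with a stochastic thermostat, we also prove the
original equality from one separation of time scales, with an error of
order $1/M$ relative to the scale of the dissipation. In general no
short-ranged deterministic kernel improves this order, whereas observing
the cubic drag force in place of the velocity improves it to $1/M^2$.
\end{abstract}

\maketitle

%%%%%%% Introduction %%%%%%%

Most exact relations known far from equilibrium have been obtained for
stochastic models in which the action of the environment is postulated.
To learn how far such a relation reaches, one has to derive it from a
description that keeps the environment, and to identify what replaces it
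when the postulate fails.

The equality of Harada and Sasa \cite{HS} is a central example. For a
Langevin particle with friction constant $\gamma$ at temperature $T$, it
gives the steady dissipation rate as
\begin{equation}
J=\gamma\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}
\,[\tilde C(\omega)-2T\tilde R'(\omega)].
\label{HS}
\end{equation}
Here $\tilde C$ is the velocity spectrum, including the mean drift, and
$\tilde R'$ is the real part of the velocity response. The integrand is
the violation of the fluctuation-dissipation relation (FDR). Deutsch and
Narayan extended (\ref{HS}) to linear friction with memory \cite{DN},
and Saito to quantum Langevin dynamics \cite{Saito}. These two extensions
describe harmonic environments. Related results exist for density fields
\cite{field} and jump processes \cite{jump}, and a unified treatment of
Markov models has appeared recently \cite{Kwon}.

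Teramoto and Sasa \cite{TS} considered a colloid in an anharmonic liquid.
They obtained an exact expression of the FDR violation and argued that it
leads to (\ref{HS}) when $\tau_{\rm m}\ll\tau_{\rm M}\ll\tau_{\rm p}$.
These are the time scales of the liquid, of the colloid velocity, and of
the colloid position. They left two problems open: to make the derivation
systematic, and to connect the violation with energetics when no Langevin
description applies. Yuge \cite{Yuge} later observed that (\ref{HS})
amounts to a proportionality between $J$ and the excess kinetic energy,
which can fail outside Langevin models. Separation of time scales was
again suggested as a sufficient condition.

In this paper, we address both problems. First, we prove an exact
equality, Eq.~(\ref{exact}), for anharmonic environments, including purely
Hamiltonian ones. It has no small parameter, and it contains the result
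of Ref.~\cite{DN} for oscillator baths. Second, for a finite liquid with
a stochastic thermostat, we prove (\ref{HS}) with an error bound and
without assuming $\tau_{\rm M}\ll\tau_{\rm p}$, Eq.~(\ref{first}). Third,
we derive a more accurate equality, Eq.~(\ref{second}), that still
involves only the motion of the colloid. We prove that its accuracy
cannot be reached by a short-ranged memory kernel.

%%%%%%% Model %%%%%%%

\paragraph{Model:}

The colloid has position and momentum $Z=(\bv R,\bv P)$ and velocity
$\bv V=\bv P/M$. Its environment consists of $N$ particles
$(\bv r_i,\bv p_i)$, in space or in a periodic box. Thermostats at
temperature $T=1/\beta$ act on an arbitrary, possibly empty, subset of
these particles. They are either all of Nos\'e-Hoover type, with
variables $\lambda_i$, or all of Langevin type, with friction constants
$\zeta_i$. We write $Y=(\bv r_i,\bv p_i,\lambda_i)_i$ and
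$\Gamma=(Z,Y)$. The energy of the environment and its force on the
colloid are
\begin{equation}
H=\sum_i\frac{\bv p_i^2}{2m_i}+\cU(\bv R,\bv r_1,\dots,\bv r_N)
+\frac{Q}{2}\sum_i\lambda_i^2,
\qquad \bv f=-\frac{\partial H}{\partial\bv R}.
\end{equation}
With an external force $\bv F(\bv R,t)$, the equations of motion are
$\dot{\bv R}=\bv V$, $\dot{\bv r}_i=\bv p_i/m_i$, and
\begin{equation}
\dot{\bv P}=\bv F+\bv f,\qquad
\dot{\bv p}_i=-\frac{\partial H}{\partial\bv r_i}-\lambda_i\bv p_i
-\frac{\zeta_i}{m_i}\bv p_i+\sqrt{2\zeta_iT}\,\bv n_i,\qquad
Q\dot\lambda_i=\frac{\bv p_i^2}{m_i}-3T.
\label{eom}
\end{equation}
The $\bv n_i$ are independent unit white noises, and terms belonging to
an absent thermostat are omitted. The arrangement of Ref.~\cite{TS}
corresponds to Nos\'e-Hoover thermostats on wall particles only. The rate
of energy transfer to the environment is $J=\sum_\alpha J_\alpha$ with
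$J_\alpha=-\bra V_\alpha f_\alpha\ket$.

We assume that $\cU$ and $\bv F$ are smooth, with bounded derivatives of
order at least two and at least one, respectively. At time $t_0$, the
conditional distribution of $Y$ given $Z$ is proportional to
$\e^{-\beta H}$. The distribution of $Z$ is arbitrary, provided that
$\bra\e^{c|\Gamma(t_0)|}\ket<\infty$ for every $c$.

These assumptions justify the differentiations and integrations by parts
below on any finite time interval. Without Nos\'e-Hoover thermostats,
all derivatives of the flow are bounded by Gronwall's inequality. With
them, the cubic terms cancel in the time derivative of
$\bv p_i^2/2m_i+Q\lambda_i^2/2$. Hence
$|\Gamma(t)|\le c(1+|\Gamma(t_0)|)$, and each derivative of the flow is
bounded by $\e^{c(1+|\Gamma(t_0)|)}$ for some $c$.

Let $A$ be a smooth functional of the trajectory after time $s$, and let
$\hat A(\Gamma)$ be its expectation given $\Gamma(s)=\Gamma$. The linear
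response of $\bra A\ket$ to an impulse applied to the colloid at time $s$
in the direction $\alpha$ is
$R_\alpha[A;s]=\bra\partial\hat A/\partial P_\alpha\ket$. We define the
FDR violation of $A$ by
\begin{equation}
\Delta_\alpha[A;s]\equiv\bra A\,V_\alpha(s)\ket-TR_\alpha[A;s]
=\bra(V_\alpha-T\partial_{P_\alpha})\hat A(\Gamma(s))\ket .
\label{viol}
\end{equation}
In canonical equilibrium it vanishes for every $A$, by integration by
parts in $\bv P$. For $A=V_x(t)$ and $\alpha=x$, it is the usual
difference $C(t,s)-TR(t,s)$.

%%%%%%% Exact analysis %%%%%%%

\paragraph{Exact analysis:}

Let $\nabla$ denote the gradient in $Y$. For a vector field $\xi$ on the
space of $Y$, which may also depend on $Z$, we set
\begin{equation}
\Div\xi\equiv\xi\cdot\nabla H-T\nabla\cdot\xi
=-T\e^{\beta H}\nabla\cdot(\e^{-\beta H}\xi).
\end{equation}
Its canonical average over $Y$ is zero. As in Stein's method
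\cite{Stein}, we write the force in this form:
\begin{equation}
f_x=\Div w_0 .
\label{w0}
\end{equation}
If $\cU$ is invariant under a common shift of all positions along $x$,
then $w_0$ is the constant field that shifts every $\bv r_i$ by
$\bv e_x$.

A suitable $w_0$ also exists for any smooth $\cU$ in a periodic box, for
example with pinned walls. In that case we move the potential of mean
force from $\cU$ into $\bv F$, so that $\bv f$ has zero canonical mean at
each $\bv R$. The elliptic equation $\Div\nabla\theta=f_x$ on the compact
configuration space then has a smooth solution
$\theta(\bv R,\bv r_1,\dots,\bv r_N)$, and we take $w_0=\nabla\theta$.
We assume that one of these two cases holds.

The generator of (\ref{eom}) is
\begin{equation}
\cL=\bv V\cdot\partial_{\bv R}+(\bv F+\bv f)\cdot\partial_{\bv P}+\cA,
\qquad \cA=\Phi\cdot\nabla+S,\qquad
S=\sum_i\zeta_i\Bigl(T\partial_{\bv p_i}^2
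-\frac{\bv p_i}{m_i}\cdot\partial_{\bv p_i}\Bigr),
\end{equation}
where $\Phi$ is the drift of $Y$ without the Langevin terms. We have
$\Div\Phi=0$. Indeed, the Hamiltonian part conserves $H$ and volume, and
each Nos\'e-Hoover thermostat contributes $-3T\lambda_i$ to both
$\Phi\cdot\nabla H$ and $T\nabla\cdot\Phi$.

We now commute $\cL$ with $\Div$, letting generators act on vector fields
component by component. Commutation of a generator with a gradient is the
idea behind the Bakry-\'Emery calculus and the Helffer-Sj\"ostrand
representation \cite{BEHS}. Here the coupling to the colloid produces an
additional term, which is an FDR violation.

The Lie bracket of two vector fields satisfies
$\Div[\Phi,\xi]=\Phi\cdot\nabla\Div\xi-\xi\cdot\nabla\Div\Phi$.
Direct differentiation gives $S\Div\xi=\Div(S-\hat\zeta)\xi$, where the
diagonal matrix $\hat\zeta$ has the entry $\zeta_i/m_i$ on the components
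$\bv p_i$ and zero elsewhere. Therefore,
\begin{equation}
\cA\Div\xi=\Div(\cA-B)\xi,\qquad
B\equiv\frac{\partial\Phi}{\partial Y}+\hat\zeta .
\label{inter0}
\end{equation}
For the two remaining terms of $\cL$, the product rule gives
\begin{align}
\bv V\cdot\partial_{\bv R}\Div\xi-\Div(\bv V\cdot\partial_{\bv R}\xi)
&=-\sum_\alpha V_\alpha\,\xi\cdot\nabla f_\alpha,\\
(\bv F+\bv f)\cdot\partial_{\bv P}\Div\xi
-\Div[(\bv F+\bv f)\cdot\partial_{\bv P}\xi]
&=T\sum_\alpha\partial_{P_\alpha}(\xi\cdot\nabla f_\alpha).
\end{align}
The external force drops out because it does not depend on $Y$. Adding
the three relations, we obtain
\begin{equation}
\cL\Div\xi=\Div(\cL-B)\xi
-\sum_\alpha(V_\alpha-T\partial_{P_\alpha})(\xi\cdot\nabla f_\alpha).
\label{inter}
\end{equation}

Next, we fix $t$. Along each trajectory we solve a linear equation
backward in time and define a kernel:
\begin{equation}
\frac{dw(s)}{ds}=B(\Gamma(s))\,w(s),\quad w(t)=w_0(\Gamma(t)),\qquad
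K_\alpha(t,s)\equiv w(s)\cdot\nabla f_\alpha(\Gamma(s)).
\label{K}
\end{equation}
The kernel depends only on the trajectory in $[s,t]$, through a rule that
contains neither $\bv F$ nor $M$. Its meaning is simplest for a
deterministic, translation-invariant environment. Shift the environment
slightly along $x$ at time $t$, and run it backward with the path of the
colloid held fixed. Then $K_\alpha(t,s)$ is the change of $f_\alpha(s)$
per unit shift.

Let $\varphi(Z)$ be a smooth function with polynomially bounded
derivatives, and let $\xi(s,\Gamma)$ be the expectation of
$\varphi(Z(t))w(s)$ given $\Gamma(s)=\Gamma$. The Feynman-Kac formula,
or the chain rule in the deterministic case, gives
$(\partial_s+\cL)\xi=B\xi$. From (\ref{inter}) and (\ref{viol}),
\begin{equation}
\frac{d}{ds}\bra(\Div\xi)(s,\Gamma(s))\ket
=-\sum_\alpha\Delta_\alpha[\varphi(Z(t))K_\alpha(t,s);s].
\end{equation}
The average on the left is $\bra\varphi f_x\ket$ at $s=t$, by (\ref{w0}).
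It vanishes at $s=t_0$, by the initial condition. Thus,
\begin{equation}
-\bra\varphi(Z(t))f_x(t)\ket=\int_{t_0}^tds\sum_\alpha
\Delta_\alpha[\varphi(Z(t))K_\alpha(t,s);s].
\end{equation}
For an anharmonic environment, this identity plays the role of the
Furutsu-Novikov formula for Gaussian noise \cite{FN}. Choosing
$\varphi=V_x$, we arrive at our first result:
\begin{equation}
J_x(t)=\int_{t_0}^tds\sum_\alpha\Bigl\{
\bra V_x(t)K_\alpha(t,s)V_\alpha(s)\ket
-TR_\alpha[V_x(t)K_\alpha(t,s);s]\Bigr\}.
\label{exact}
\end{equation}
The dissipation is exactly a time-integrated violation of the linear FDR
for a probe force on the colloid. This holds for every $M$, every
$\bv F$, and every $t\ge t_0$. If $J_x$ has a steady limit as
$t_0\to-\infty$, the right-hand side has the same limit.

Two facts identify $K$ as a friction kernel. First, clamp the colloid,
keep the environment in equilibrium, and take $\varphi=1$. Then
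(\ref{inter0}) gives $\Div\xi(s)=\e^{(t-s)\cA}f_x$. Since
$\bra\xi\cdot\nabla f_\alpha\ket_{\rm eq}
=\beta\bra f_\alpha\Div\xi\ket_{\rm eq}$, we find
\begin{equation}
\bra K_\alpha(t,s)\ket_{\rm eq}=\beta\bra f_x(t)f_\alpha(s)\ket_{\rm eq},
\end{equation}
which is the Green-Kubo kernel. Second, take
$\cU=\sum_im_i\omega_i^2(\bv r_i-\bv R)^2/2$ without thermostats. Then
$K_y=K_z=0$, and $K_x=\sum_im_i\omega_i^2\cos\omega_i(t-s)$ does not
fluctuate. Equation (\ref{exact}) becomes
\begin{equation}
J_x(t)=\int_{t_0}^tds\,K_x(t-s)\,[C(t,s)-TR(t,s)],
\label{DN}
\end{equation}
which is the equality of Ref.~\cite{DN} in the time domain.

%%%%%%% Separation of time scales %%%%%%%

\paragraph{Separation of time scales:}

In an anharmonic environment, $K$ depends on $Y$. We now derive
equalities that involve the colloid alone, for large $M$. Formal
expansions in the mass ratio are classical \cite{LRMO}, and they are
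known to produce a cubic friction at the next order \cite{Plyukhin}. The
leading Brownian limit has been proved for an ideal gas \cite{DGL}. We
control the expansion of $J$ with correctors obtained from Poisson
equations, in the manner of Ref.~\cite{PSV}.

In this part we set $T=1$. The liquid consists of $N$ molecules of mass
$m$ in a periodic cubic cell. They interact with each other and with the
colloid through smooth periodic pair potentials that have the symmetry of
the cube, with $\bv f\not\equiv0$. The strength of the potentials is
arbitrary. Every molecule has a Langevin thermostat with the same
$\zeta>0$, which may be arbitrarily weak. The colloid obeys Newton's
equation, and $\bv R$ is its unwrapped position. We take
\begin{equation}
\bv F=\bv E-\partial_{\bv R}[U(\bv R/\ell)],\qquad \ell\ge1,\qquad
|\bv E|\le c_1\sigma,\qquad
\sigma\equiv\min(\ep,1/\ell),\qquad \ep\equiv M^{-1/2},
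\end{equation}
where $U$ is a fixed smooth periodic function and $\bv E$ is constant.
The scale of the dissipation, $\bv E^2/\gamma$ for the largest admitted
force, is $\sigma^2$. Since $\tau_{\rm M}\sim M$ and diffusion across one
period takes a time $\sim\ell^2$, the second assumption of
Ref.~\cite{TS} means $\ell\gg M^{1/2}$. We do not impose it.

The system starts at $t=0$ with a Maxwellian colloid, a canonical liquid,
and any $\bv R$. We denote by $\av{\cdot}$ the expectation averaged over
$0\le t\le t_*$, where
\begin{equation}
M^2\sigma^{-2}\le t_*\le M^{c_2}.
\label{window}
\end{equation}
This window is much longer than both $M$ and $\ell^2$. We use it because
bounded forces need not stop a very fast colloid, so that a stationary
distribution cannot be taken for granted. The numbers $c_1$ and $c_2$ are
arbitrary but fixed. All estimates refer to $M\to\infty$, with constants
that depend on the liquid, $U$, $c_1$, and $c_2$, but not on $\ell$,
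$\bv E$, or $t_*$.

We write $J=-\av{\bv V\cdot\bv f}$. For a vector observable
$\bv A(\bv V)$, the equal-time violation is
\begin{equation}
\Delta[\bv A]\equiv
\av{\bv V\cdot\bv A-M^{-1}\partial_{\bv V}\cdot\bv A}.
\end{equation}
By Fourier inversion \cite{Yuge}, this is the frequency integral in
(\ref{HS}), summed over directions, with $\bv A$ observed in place of
$\bv V$. In particular, (\ref{HS}) reads $J=\gamma\Delta[\bv V]$.

Let $\bv v=\bv V/\ep$, $\bv q_i=\bv r_i-\bv R$, $y=(\bv q_i,\bv p_i)_i$,
and $\bv d=-\sum_i\partial_{\bv q_i}$. Then
\begin{equation}
\cL=\cA+\ep\cL',\qquad \cL'=\cL_1+\cL_F,\qquad
\cL_1=\bv v\cdot\bv d+\bv f\cdot\partial_{\bv v},\qquad
\cL_F=\bv v\cdot\partial_{\bv R}+\bv F\cdot\partial_{\bv v},
\end{equation}
and $\cA$ acts on $y$ only. Let $\Pi$ be the canonical average over $y$.
Let $\cS$ be the space of smooth functions of $y$ that grow at most
polynomially in the momenta, together with each of their derivatives. We
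use the following theorem, due to Talay and Kopec \cite{LMS}: for
Langevin dynamics with a smooth potential on a torus, $\cA^{-1}$ maps the
zero-mean functions in $\cS$ to zero-mean functions in $\cS$. Thus
\begin{equation}
G\equiv(-\cA)^{-1}(1-\Pi)
\end{equation}
maps $\cS$ into $\cS$, with $\Pi G=0$.

Integration by parts gives $\Pi(\bv dh)=-\Pi(\bv fh)$ for $h\in\cS$, and
in particular $\Pi\bv f=0$. We put $\bv g=G\bv f$. By cubic symmetry,
\begin{equation}
\Pi(f_\alpha g_{\alpha'})=\gamma\,\delta_{\alpha\alpha'},\qquad
\Pi(f_\alpha Gg_{\alpha'})=\gamma_1\delta_{\alpha\alpha'},
\end{equation}
where $\gamma=\int_0^\infty dt\,\bra f_x(t)f_x(0)\ket_{\rm eq}$ is the
Green-Kubo friction constant. It is positive. Indeed,
$\gamma=\zeta\sum_i\Pi|\partial_{\bv p_i}g_x|^2$, and if this vanished,
$f_x=-\cA g_x$ would be odd in the momenta and hence zero.

We first show that all moments of $\bv v$ and $\bv p_i$ are bounded
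uniformly for $t\le t_*$. Because the forces are bounded, each $\bv p_i$
differs from a stationary Ornstein-Uhlenbeck process by a bounded amount.
Its moments are therefore bounded. Moreover, for any $\kappa>0$, the
probability that $|\bv p_i|$ reaches $\ep^{-\kappa}$ before $t_*$ is
smaller than every power of $\ep$.

For $\bv v$, let $\cE=1+\bv v^2/2+U-\min U$, so that
$\cL'\cE=\bv v\cdot(\bv E+\bv f)$. For an integer $n\ge1$, set
\begin{equation}
\Psi=\cE^n+\ep\psi_1+\ep^2\psi_2,\qquad
\psi_1=n\cE^{n-1}\bv v\cdot\bv g,\qquad \psi_2=G\cL'\psi_1 .
\end{equation}
Then
\begin{equation}
\cL\Psi=\ep n\cE^{n-1}\bv v\cdot\bv E+\ep^2\Pi\cL'\psi_1+\ep^3\cL'\psi_2,
\qquad \Pi\cL'\psi_1=-2n\gamma\cE^n+O(\cE^{n-1}).
\end{equation}
The functions $\psi_1$, $\psi_2$, and $\cL'\psi_2$ are polynomials in
$\bv v$ of degrees at most $2n-1$, $2n$, and $2n+1$. Choose $\kappa$ so
small that their coefficients are $O(\ep^{-1/4})$ when all
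$|\bv p_i|\le\ep^{-\kappa}$. In the region where, in addition,
$|\bv v|\le\ep^{-1/2}$, we have
\begin{equation}
\cE^n/2\le\Psi\le2\cE^n,\qquad \cL\Psi\le\ep^2(c'-c\Psi)
\end{equation}
with constants $c,c'>0$.

We apply Dynkin's formula up to the exit time $t_{\rm e}$ from this
region. For $\e^{c\ep^2t}\Psi$, it gives
$\bra\cE^n(t)\,1_{t<t_{\rm e}}\ket=O(1)$. For $\Psi$, it bounds the
probability of an exit through $|\bv v|=\ep^{-1/2}$ before $t_*$ by
$O(\ep^nt_*)$. Since $n$ is arbitrary, the probability that $|\bv v|$
reaches $\ep^{-1/2}$ before $t_*$ is smaller than every power of $\ep$.
The same then holds for the event $t_{\rm e}\le t_*$. On this event we
use the crude bound $|\bv v(t)|\le|\bv v(0)|+O(t_*)$, which completes the
proof of the moment bounds.

Let $\cP$ be the space of polynomials in $\bv v$ with coefficients in
$\cS$. Let $\Theta$ be a finite sum of elements of $\cP$, possibly
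multiplied by products of components of $\bv F$ and their derivatives.
The moment bounds and It\^o's formula give $\av{\cL\Theta}=O(1/t_*)$.
Replacing $\Theta$ by $G\Theta$, we obtain the recursion
\begin{equation}
\av{\Theta}=\av{\Pi\Theta}+\ep\av{\cL'G\Theta}+O(1/t_*).
\label{rec}
\end{equation}
Note that $1/t_*\le\ep^4\sigma^2$ by (\ref{window}).

When $\ell\gg M^{1/2}$, the scale $\sigma^2$ is much smaller than
$\ep^2$, and we need remainders that shrink with it. Call $\Theta\in\cP$
even or odd according to its parity under $(\bv v,y)\to(-\bv v,-y)$. Call
it centered if $\Pi\Theta$ has zero Maxwellian mean. Odd functions are
centered. We claim that, for $\ell\ge M^{1/2}$,
\begin{equation}
\av{F_\alpha\Theta}=O(\sigma^2/\ep)\quad(\Theta\text{ odd}),\qquad
\av{\Theta}=O(\sigma^2/\ep^2)\quad(\Theta\text{ even and centered}).
\label{small}
\end{equation}

To prove this, we invert $\cL_0\equiv\cA+\ep\cL_1$ approximately. On
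polynomials in $\bv v$ alone,
\begin{equation}
\cL_{\rm OU}\equiv\Pi\cL_1G\cL_1
=\gamma(\partial_{\bv v}^2-\bv v\cdot\partial_{\bv v}).
\end{equation}
This operator is diagonal in the Hermite basis and invertible on centered
polynomials. For a centered $\Theta$, put
\begin{equation}
\chi_0=-\cL_{\rm OU}^{-1}\Pi\Theta,\qquad \chi_1=G\cL_1\chi_0,\qquad
\chi_2=G(\Theta+\cL_1\chi_1).
\end{equation}
Since $\Pi\cL_1\chi_0=0$ and $\Pi(\Theta+\cL_1\chi_1)=0$, we have
\begin{equation}
\ep^2\Theta=-\cL_0(\chi_0+\ep\chi_1+\ep^2\chi_2)+\ep^3\cL_1\chi_2 .
\end{equation}
Every function in the range of $\cL_1$ is centered, by integration by
parts, and all these operations preserve parity. We can therefore repeat
the step on the last term. After finitely many steps,
$\ep^2\Theta=-\cL_0\chi+\ep^n\rho$ with $\ep^n\le1/t_*$ and $\rho\in\cP$.
Here $\chi$ is a polynomial in $\ep$ whose coefficients lie in $\cP$ and
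have the parity of $\Theta$.

For $\ell\ge M^{1/2}$, the force $\bv F$ is $O(\sigma)$ and its
derivatives are $O(\sigma^2)$. For odd $\Theta$, the relation
$\av{\cL(F_\alpha\chi)}=O(1/t_*)$ gives
\begin{equation}
\ep^2\av{F_\alpha\Theta}=\ep\av{\cL_F(F_\alpha\chi)}+O(1/t_*)
=O(\ep\sigma^2).
\end{equation}
For even $\Theta$, the relation $\av{\cL\chi}=O(1/t_*)$ gives
$\ep^2\av{\Theta}=\ep\av{\bv F\cdot\partial_{\bv v}\chi}+O(1/t_*)$. This
is $O(\sigma^2)$ because $\partial_{\bv v}\chi$ is odd. Thus
(\ref{small}) is proved.

We can now expand the dissipation. Let
$\Theta_j=(\cL'G)^j(-\bv v\cdot\bv f)$, so that $J=\ep\av{\Theta_0}$. We
decompose
\begin{equation}
\Theta_j=a_j+\bv F\cdot\bv b_j+\rho_j ,
\end{equation}
where $a_j=(\cL_1G)^j\Theta_0$ is even and centered, and the components
of $\bv b_j$ are odd elements of $\cP$. Every term of $\rho_j$ contains
at least two factors of $\bv F$ or a derivative of $\bv F$. It follows
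that
\begin{equation}
\av{\Theta_j}=O(\sigma^2/\ep^2),\qquad
\Delta[\bv V]=\ep^2\av{\bv v^2-3}=O(\sigma^2).
\label{size}
\end{equation}
For $\ell\ge M^{1/2}$ this is a consequence of (\ref{small}). For
$\ell<M^{1/2}$ we have $\sigma=\ep$, and the moment bounds suffice.

Under $\bv v\to-\bv v$ alone, $\Theta_j$ has parity $(-1)^{j+1}$. The two
parities coincide after $\Pi$ is applied. Hence $\Pi a_j=0$ for even $j$,
and $\Pi\bv b_j=0$ for odd $j$. Using also $\Pi\cL_FG=0$ and
$\Theta_1=-(\bv v\cdot\bv d)(\bv v\cdot\bv g)-(\bv f+\bv F)\cdot\bv g$,
we find
\begin{equation}
\Pi\Theta_0=0,\qquad \Pi\Theta_1=\gamma(\bv v^2-3),\qquad
\Pi\Theta_2=\gamma_1\bv F\cdot\bv v .
\end{equation}
The energy balance $\av{\cL\bv v^2}=O(1/t_*)$ gives
$\ep\av{\bv F\cdot\bv v}=J+O(1/t_*)$. Three applications of (\ref{rec})
then yield
\begin{equation}
(1-\ep^2\gamma_1)J=\gamma\Delta[\bv V]+\ep^4\av{\Theta_3}+O(1/t_*).
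\label{three}
\end{equation}
By (\ref{size}), $J=O(\sigma^2)$, and we obtain our second result:
\begin{equation}
J=\gamma\,\Delta[\bv V]+O(\sigma^2/M)\qquad(\ell\ge1).
\label{first}
\end{equation}
This is the Harada-Sasa equality with the Green-Kubo friction constant.
The bound is uniform from the overdamped regime down to potentials whose
period is of molecular size.

For $\ell\ge M^{1/2}$ we can identify the error. Two further applications
of (\ref{rec}) give
\begin{equation}
\av{\Theta_3}=\av{\Pi\Theta_3}+\ep\av{\Pi\Theta_4}+\ep^2\av{\Theta_5}
+O(1/t_*)=\av{\Pi a_3}+O(\sigma^2),
\label{five}
\end{equation}
where we have used $\Pi\bv b_3=0$, $\Pi a_4=0$, (\ref{small}), and
(\ref{size}). The polynomial $\Pi a_3$ is even, centered, and invariant
under the symmetries of the cube. Its degree is at most four, and its
quartic part is $\bv v\cdot\bv D_3(\bv v)$ with
\begin{equation}
\bv D_3(\bv v)\equiv-\Pi\,(\bv v\cdot\bv d\,G)^3\,\bv f .
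\end{equation}
The polynomial $\bv v\cdot\bv D_3-\partial_{\bv v}\cdot\bv D_3$ has all
the same properties. Their difference is a centered invariant polynomial
of degree at most two. Therefore,
\begin{equation}
\Pi a_3=\bv v\cdot\bv D_3-\partial_{\bv v}\cdot\bv D_3
+\gamma_2(\bv v^2-3),
\end{equation}
with a constant $\gamma_2$ determined by the liquid. Thus
$\ep^4\av{\Pi a_3}=\Delta[\bv D_3(\bv V)]+\ep^2\gamma_2\Delta[\bv V]$,
and both terms are $O(\ep^2\sigma^2)$. Substituting (\ref{five}) into
(\ref{three}), we obtain our third result:
\begin{equation}
J=\Delta[\gamma_M\bv V+\bv D_3(\bv V)]+O(\sigma^2/M^2),\qquad
\gamma_M\equiv\gamma+\frac{\gamma\gamma_1+\gamma_2}{M}
\qquad(\ell\ge M^{1/2}).
\label{second}
\end{equation}

Neither $\gamma_M$ nor $\bv D_3$ depends on the driving, and $\bv D_3$
can be measured separately. If the colloid is dragged at a constant
velocity $\bv V$, the generator of $y$ is $\cA+\bv V\cdot\bv d$. Its
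stationary averages obey $\bra h\ket=\Pi h+\bra\bv V\cdot\bv d\,Gh\ket$.
Iterating this relation, in which the even orders vanish by parity for
$h=f_\alpha$, we find
\begin{equation}
-\bra\bv f\ket=\gamma\bv V+\bv D_3(\bv V)+O(|\bv V|^5).
\end{equation}
Hence (\ref{second}) says that the dissipation is the FDR violation of
the nonlinear drag force, with a renormalized linear coefficient.

%%%%%%% Optimality %%%%%%%

\paragraph{Optimality:}

We first check that $\gamma_3\equiv\bv e_x\cdot\bv D_3(\bv e_x)$ can be
nonzero. Let the molecules interact only with the colloid, through a
nonconstant potential
$\nu\phi(\bv q)=\nu\sum_{\bv k}\phi_{\bv k}\e^{i\bv k\cdot\bv q}$. In the
variables $(\bv q,\bv p-m\bv V)$, dragging adds the force
$-\zeta\bv V-\nu\partial_{\bv q}\phi$ to a free Langevin molecule.

For the free molecule, $G$ is bounded in $L^2(\Pi)$ \cite{LMS}. So is
$\partial_{\bv p}G$, because $\zeta\,\Pi|\partial_{\bv p}Gh|^2=\Pi(hGh)$.
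The perturbation series of the stationary state in the added force
therefore converges \cite{LS}, and the drag is jointly analytic in
$(\bv V,\nu)$ near zero. Linear response in $\nu$ gives
\begin{equation}
-\bra\bv f\ket=N\nu^2\sum_{\bv k\ne0}|\phi_{\bv k}|^2\,
\bv k\,(\bv k\cdot\bv V)\int_0^\infty dt\,
\cos(\bv k\cdot\bv Vt)\,S_{\bv k}(t)+O(\nu^3),
\end{equation}
where $S_{\bv k}(t)=\bra\e^{i\bv k\cdot[\bv r(t)-\bv r(0)]}\ket$ refers
to a free molecule. This function is positive because the displacement
is Gaussian. For small $\nu\ne0$, we conclude that
\begin{equation}
\gamma_3=-\frac{N\nu^2}{2}\sum_{\bv k\ne0}|\phi_{\bv k}|^2k_x^4
\int_0^\infty dt\,t^2S_{\bv k}(t)+O(\nu^3)<0 .
\end{equation}

Now take any liquid with $\gamma_3\ne0$. We compare $J$ with expressions
of the form (\ref{DN}),
\begin{equation}
J_\mu\equiv\int_{[0,\infty)}\mu(d\tau)\,[C(\tau)-R(\tau)],\qquad
\int(1+\tau^3)\,|\mu|(d\tau)\le c_3 .
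\label{Jmu}
\end{equation}
Here $C(\tau)=\av{\bv V(t+\tau)\cdot\bv V(t)}$, and $R(\tau)$ is the
trace of the velocity response, averaged over the same window, with
$R(0)=3/M$. The signed measure $\mu$ may depend on $M$ but not on the
driving, and $c_3$ is fixed. This class contains instantaneous friction.
It also contains the Green-Kubo kernel, which decays exponentially
\cite{LMS}.

We set $U=0$, $\ell=M^{1/2}$, and $\bv E=\ep\gamma u\,\bv e_x$ with a
fixed $u>0$. For a polynomial $\chi(\bv v)$, applying (\ref{rec}) twice
to $\av{\cL\chi}=O(1/t_*)$ gives
$\av{\cL_{\rm OU}\chi+\gamma u\,\partial_{v_x}\chi}=O(\ep)$. The moments
of $\bv v$ therefore converge to those of a unit Gaussian with mean
$u\bv e_x$, and
\begin{equation}
M\Delta[\bv V]\to u^2,\qquad
M^2\Delta[\bv D_3(\bv V)]\to\gamma_3u^4+\gamma_3'u^2
\label{limits}
\end{equation}
with a constant $\gamma_3'$.

We next show that memory cannot produce the term $u^4$. Below, $c_0$
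denotes constants that depend on the liquid but not on $u$, and $M$ is
large enough that $|\bv E|\le1$. We have
\begin{equation}
C(\tau)-C(0)=-\tfrac12\av{|\bv V(t+\tau)-\bv V(t)|^2}
+\tfrac12\av{\bv V^2(t+\tau)-\bv V^2(t)}.
\end{equation}
Since $|\dot{\bv V}|\le c_0/M$, the first term is at most
$c_0\tau^2/M^2$ in modulus. The second comes only from the two ends of
the window, and it is $(1+\tau^3)\,O(\ep^2/t_*)$.

To bound the response, add a small vector $\bv h$ to the colloid velocity
at time zero. Choose a smooth function $\vartheta(s)$ with
$\vartheta(0)=0$, $\dot\vartheta(0)=1$, and $\vartheta=0$ for $s\ge1$.
From the unperturbed trajectory, construct
\begin{equation}
\bv q_i'=\bv q_i-\vartheta\bv h,\qquad
M\dot{\bv V}'=\bv E+\bv f(\bv q'),\quad \bv V'(0)=\bv V(0)+\bv h,\qquad
\bv p_i'=m(\dot{\bv q}_i'+\bv V').
\end{equation}
The primed process starts from the perturbed state. It stays within
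$c_0|\bv h|$ of the unprimed one, because $\bv q'=\bv q$ for $s\ge1$. It
solves (\ref{eom}) with an additional adapted force on the molecules,
bounded by $c_0|\bv h|$.

By Girsanov's theorem and Pinsker's inequality, the law of the primed
process on $[0,s]$ is within $c_0|\bv h|\sqrt s$ of the true perturbed
law in total variation. The perturbation thus changes $\bra\bv f(s)\ket$
by at most $c_0|\bv h|(1+\sqrt s)$. An impulse $M\bv h$ produces this
perturbation, so integration of Newton's equation gives
$|R(\tau)-R(0)|\le c_0(1+\tau^2)/M^2$.

Since $C(0)-R(0)=\Delta[\bv V]$, these estimates combine with
(\ref{second}) and (\ref{limits}) to give
\begin{equation}
\bigl|M^2(J-J_\mu)-z_M\,M\Delta[\bv V]-\gamma_3u^4-\gamma_3'u^2\bigr|
\le c_0c_3+o(1),
\label{compare}
\end{equation}
where $z_M=M[\gamma_M-\int\mu(d\tau)]$ does not depend on $u$.

Suppose that $M^2|J-J_\mu|<1$ for both $u$ and $2u$ along a sequence
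$M\to\infty$. Then $z_M$ is bounded along this sequence. Subtracting four
times the expression in (\ref{compare}) at $u$ from that at $2u$ cancels
the quadratic terms and leaves $12|\gamma_3|u^4\le5(1+c_0c_3)$. This is
false when $u$ is large. For such a $u$, all large $M$, and every kernel
in (\ref{Jmu}), we therefore have
\begin{equation}
|J-J_\mu|\ge M^{-2}
\label{nogo}
\end{equation}
for at least one of the two forces. Here $J$ is of order
$\sigma^2=1/M$. Thus the error in (\ref{first}) is sharp, and no kernel
in this class lowers its order. The error in (\ref{second}) for the same
forces is $O(M^{-3})$.

%%%%%%% Discussion %%%%%%%

\paragraph{Discussion:}

The two parts of the analysis have different ranges. The exact equality
(\ref{exact}) needs no ergodic property, and it covers deterministic
dynamics with thermostats on the walls only. However, its kernel requires
the trajectory of the environment. In a chaotic liquid the kernel may
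also grow with $t-s$, and we do not claim that the limit
$t_0\to-\infty$ can be taken inside the integral.

The equalities (\ref{first}) and (\ref{second}) require only the motion
of the colloid. This distinguishes them from the many-body equality of
Ref.~\cite{HS}, which for the same liquid requires the FDR violation of
all $N$ molecules. They confirm, for this liquid, the suggestion of
Refs.~\cite{TS,Yuge} that separation of time scales is sufficient, and
they show that $\tau_{\rm m}\ll\tau_{\rm M}$ alone is enough.

Our proof of these two equalities uses smooth potentials and noise on
every molecule, and its constants depend on $N$ and $\zeta$. We have not
proved them for a deterministic liquid or in the thermodynamic limit.
Either extension requires control of $\cA^{-1}$ in a setting where
long-time tails may change the order of the corrections.

To summarize, the connection between dissipation and FDR violation holds
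exactly in classical mechanics once the friction kernel is allowed to
fluctuate. For a heavy colloid in a thermostatted liquid, the
Harada-Sasa equality is the leading term of a controlled expansion, and
the next term is the FDR violation of the nonlinear drag force.

\end{document}
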